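\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{C}P}
\def\fN{\mathfrak{N}}
\def\fa{\mathfrak{a}}
\def\fd{\mathfrak{d}}
\def\fe{\mathfrak{e}}
\def\mf{\mathcal{F}}
\def\tr{\operatorname{tr}}
\def\ov{\overline}

\title[Oriented cobordism of torus actions]{The torsion in the oriented cobordism ring of torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that all torsion in the cobordism ring of closed oriented manifolds with an action of a torus has order two, and that it is detected in unoriented equivariant cobordism.
\end{abstract}

\section{Introduction}

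Wall \cite{wall} completed the determination of the oriented cobordism ring by showing that all of its torsion has order two and is detected in unoriented cobordism. Soon afterwards Conner and Floyd \cite{cf} began the study of the cobordism rings $\Omega^G_*$ of closed manifolds with an orientation preserving action of a group $G$. Rosenzweig \cite{ros} extended the bound on the torsion to $G=\Z/2$, and Rowlett \cite{row} extended Wall's theorem to $G=(\Z/2)^k$. For $G=\Z/2^k$, Wheeler \cite{wh} described $\Omega^G_*$ after inverting $2$.

\vspace{3mm}
For the circle and for larger tori the question has, to our knowledge, remained open. Oriented circle actions were studied in the early 1970s by Ossa \cite{ossa}, Hattori and Taniguchi \cite{ht} and Komiya \cite{ko}, among others. In particular, Ossa showed that if a closed oriented $S^1$-manifold $M$ has no fixed points, then $2^rM$ bounds equivariantly for some $r$. More recently Wiemeler \cite{wi} found geometric generators for the cobordism groups of effective oriented circle actions, again with $2$ inverted. By contrast, the unitary theory of every compact abelian Lie group is torsion free, by a theorem of Comeza\~na \cite{com}.

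The difficulty at the prime $2$ comes from isotropy groups of even order. The normal bundle of the fixed set of such a group may have a summand with no complex structure, on which the quotient torus acts only up to sign. The cobordism groups of these strata do contain higher $2$-torsion. Wall's theorem therefore cannot be proved one stratum at a time.

\vspace{3mm}
The main result of this paper is that Wall's theorem nevertheless holds for every torus $T$, with no restriction on the isotropy groups. We show that a closed oriented $T$-manifold bounds equivariantly as soon as its $T$-fixed set bounds in the oriented sense and the fixed set of every closed subgroup bounds in the unoriented sense. Here each fixed set is taken with its normal bundle, and the action on the fixed set is forgotten. It follows that Ossa's $2^r$ can always be replaced by $2$, for tori of any rank, and that $\Omega^T_*$ embeds in its stable version. We also give an example showing that the theorem fails for every compact abelian Lie group whose group of components has an element of order four. We do not treat the remaining disconnected groups.

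\vspace{3mm}
We use the method of families of Conner and Floyd, in the form given by Stong \cite{st} and tom Dieck \cite{td}. Following Comeza\~na \cite{com}, we filter by the intersection of the isotropy groups with one circle, and we kill strata by disk bundles with small weights, a construction which goes back to Ossa \cite{ossa}. As in the work of Abram and Kriz \cite{ak} on stable complex cobordism, the induction is run over a larger class of theories, closed under passage to fixed points and under Borel constructions. The new step is a reduction of the rank of the real summands by means of their complex projective bundles. Geometric equivariant cobordism has no Thom isomorphisms, and our class of theories is chosen so that this step can be carried out without them.

\section{Statement of the main result}\label{sstate}

All manifolds and actions are smooth, and actions need not be effective. Unoriented cobordism is denoted by $\fN_*$, and its equivariant version by $\fN^G_*$. If $w$ is a real line bundle on a space $B$, then $\Omega_*(B;w)$ is the cobordism group of maps $f:F\to B$ together with an orientation of $TF\oplus f^*w$. It maps to $\fN_*(B)$. We usually suppress degrees.

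Let $T$ be a torus and $H\subseteq T$ a closed subgroup. Choose one member of each pair of conjugate non-real characters of $H$. A real $H$-vector bundle over a trivial $H$-space then splits into {\em pieces}: a real bundle for each character $H\to\{\pm1\}$, and a complex bundle for each chosen non-real character. A complex $H$-vector bundle splits into complex pieces, one for each character. The character by which $H$ acts on a piece is its {\em type}.

\begin{definition}\label{dphi}
For a closed oriented $T$-manifold $M$, let
$$\phi^H(M)\in\bigoplus\Omega_*\Big(\prod_\rho BO(k_\rho)\times\prod_\psi BU(n_\psi);w\Big)$$
be the class of $M^H$ with the pieces of its normal bundle. The sum is over the possible ranks of the pieces, and $w$ is the product of the determinants of the real pieces. Let $\ov\phi^H(M)$ be the image of this class in unoriented cobordism.
\end{definition}

For $H=T$ there are no real pieces, and $\phi^T$ is the usual fixed point homomorphism. We can now state the main result.

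\begin{theorem}\label{tmain}
A class $x\in\Omega^T_*$ is zero if and only if $\phi^T(x)=0$ and $\ov\phi^H(x)=0$ for every closed subgroup $H\subseteq T$.
\end{theorem}

\begin{proposition}\label{pcor}
For every torus $T$ the following hold.
\begin{enumerate}
\item[(a)] All torsion in $\Omega^T_*$ has order two, and the torsion subgroup injects into $\fN^T_*$.
\item[(b)] If $\phi^T(x)=0$, then $2x=0$. In particular, two copies of any closed oriented $T$-manifold without fixed points bound equivariantly.
\item[(c)] For every complex representation $V$, multiplication by the disk $D(V)$ is an injection $\Omega^T_*\to\Omega^T_*(D(V),S(V))$. Hence $\Omega^T_*$ injects into stable equivariant cobordism in the sense of \cite{bh}.
\end{enumerate}
\end{proposition}

\begin{proof}
The classes $\ov\phi^H(x)$ depend only on the image of $x$ in $\fN^T_*$, and they vanish on $2x$. This gives (b). By Lemma \ref{lwall} below, a torsion class in the target of $\phi^T$ vanishes if its unoriented class does. This gives (a).

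For (c), define $\phi^H$ on $\Omega^T_*(D(V),S(V))$ using the non-equivariant Thom isomorphism for $V^H$. Then $\phi^H(x\times D(V))$ is obtained from $\phi^H(x)$ by adding the trivial bundle $V/V^H$ to the normal bundle. This operation is injective on unoriented cobordism for every $H$, and on oriented cobordism for $H=T$.
\end{proof}

The factor $2$ in (b) cannot be removed. The circle of matrices $\operatorname{diag}(s,s,s^{-2})$ acts without fixed points on $SU(3)/SO(3)$, which does not bound even non-equivariantly.

\section{Computation of the functors $\Phi^H$}\label{scomp}

In this section we introduce the theories needed for the induction, and compute the groups in which their fixed sets lie. The identity component of a group $C$ is written $C^0$.

\begin{definition}\label{ddatum}
A {\em datum} $\fd$ consists of the following.
\begin{enumerate}
\item Closed subgroups $N\subseteq C\subseteq T$ with $C/N$ connected.
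\item A finite list of symbols $\nu_i$ for real bundles, with ranks $k_i$ and types $\sigma_i:N\to\{\pm1\}$ such that $\prod\sigma_i^{k_i}=1$.
\item A finite list of symbols $\eta_j$ for complex bundles, with ranks $n_j$ and types $\chi_j:N\to S^1$.
\item A finite direct sum $E$ of {\em links}. A link is a tensor product $\lambda\otimes\xi$ on which $N$ acts trivially, where $\lambda$ is $\C$, or $\eta_j$ or $\ov\eta_j$ with $n_j=1$, and $\xi$ is $\C$, $\eta_j$, $\ov\eta_j$ or $\nu_i\otimes\C$. Here $\C$ is the trivial line with trivial action.
\end{enumerate}
The {\em depth} of $\fd$ is $\dim T/C$. We call $\fd$ {\em admissible} if every $\sigma_i$ is trivial on $N\cap C^0$.
\end{definition}

A {\em cycle} for $\fd$ is a compact $T$-manifold $F$ on which $N$ acts trivially and $C/N$ acts freely, together with:
\begin{itemize}
\item $T$-vector bundles $\nu_i$ and $\eta_j$ of the given ranks and types;
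\item an orientation of $TF\oplus\bigoplus\nu_i$;
\item an invariant section of $E$ which is nowhere zero on $\partial F$.
\end{itemize}
Cycles up to cobordism form a group $\Omega(\fd)$. If $N=C=1$ and there are no bundles, this group is $\Omega^T_*$.

The bundles and the freeness condition are classified by a $T/N$-space $X(\fd)$, the product of Grassmannians and the classifying space of a family. For a $T/N$-space $Y$ over $X(\fd)$, let $\Omega(Y)$ be the cobordism group of cycles with a lift to $Y$. This is the cobordism of the pair $(D(E),S(E))$ over $Y$, with twisted orientation. It is therefore a homology theory in $Y$, with the usual exact sequences for pairs and for families \cite{st,td}. In particular, if $\fd+\beta$ is obtained by adding a link $\beta$ to $E$, we have an exact sequence
\begin{equation}\label{egysin}
\cdots\to\Omega(S(\beta))\to\Omega(\fd)\xrightarrow{\ a\ }\Omega(\fd+\beta)\to\Omega(S(\beta))\to\cdots,
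\end{equation}
where $a$ equips a cycle with the zero section of $\beta$.

\vspace{3mm}
Now let $H$ be a closed subgroup with $H\cap C=N$, and let $F$ be a cycle. The manifold $F^H$ carries a section of $E^H$ and the pieces of the $\nu_i$, of the $\eta_j$ and of its normal bundle. Fix the ranks of these pieces, and let $U$ be the corresponding product of orthogonal and unitary groups. The types define a central homomorphism $H\to U$, and
$$\Gamma=(HC\times U)/H$$
acts freely on the frame bundle, with quotient $F^H/C$.

Since $T$ is connected, it preserves the orientation. So we need only consider ranks for which the product of the determinants of the orthogonal factors is trivial on $H$. That product then defines a real line bundle $w$ on $B\Gamma$. Using the non-equivariant Thom isomorphism for $E^H$, we obtain
$$\phi^H:\Omega(\fd)\to\Phi^H(\fd)=\bigoplus\Omega_*(B\Gamma;w),$$
and its unoriented version $\ov\phi^H:\Omega(\fd)\to\ov\Phi^H(\fd)=\bigoplus\fN_*(B\Gamma)$.

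If $Y\to X(\fd)$ is a fiber bundle constructed from the $\nu_i$ and $\eta_j$, we define $\Phi^H(Y)$ and $\ov\Phi^H(Y)$ by replacing $B\Gamma$ with the bundle over it whose fiber is the $H$-fixed part of the fiber of $Y$. The same applies to pairs, and the maps $\phi^H$ are natural. We say that a theory is {\em detected} if $x=0$ whenever
$$\phi^H(x)=0\text{ for all $H$ with $HC=T$},\qquad \ov\phi^H(x)=0\text{ for all $H$}.$$
In both conditions $H$ is subject to $H\cap C=N$.

Suppose $\fd$ is admissible. The type of any real piece is trivial on $H\cap C^0=N\cap C^0$, so it extends to a real character of $HC=HC^0$. The types of complex pieces extend in any case. These extensions give an isomorphism
\begin{equation}\label{esplit}
\Gamma\cong C/N\times U.
\end{equation}
Thus $B\Gamma$ is a product of spaces $BO(k)$ and $BU(n)$, and the next two lemmas apply to it. We will also use that a map which is injective or surjective on mod $2$ homology has the same property on $\fN_*$.

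\begin{lemma}\label{lwall}
Let $B$ be a finite product of spaces $BO(k)$ and $BU(n)$, and let $w$ be a real line bundle on $B$. Then the torsion subgroup of $\Omega_*(B;w)$ injects into $\fN_*(B)$.
\end{lemma}

\begin{proof}
All torsion in the integral homology of $BO(k)$ has order two, both with trivial coefficients \cite{br} and with coefficients twisted by the determinant \cite{ca}. By the K\"unneth theorem, the same holds for the Thom space of $w$. Its reduced oriented cobordism is $\Omega_*(B;w)$, shifted by one.

Conner and Floyd \cite[\S17]{cf} proved that if all torsion in the integral homology of a finite complex has order two, then its oriented cobordism classes are determined by their Pontryagin and Stiefel--Whitney numbers. Apply this to a large skeleton of the Thom space, noting that the Pontryagin numbers of a torsion class vanish.
\end{proof}

\begin{lemma}\label{lproj}
Let $B=\CP^\infty\times B_0$ and $\beta=\gamma^{\pm1}\otimes\beta_0$, where $\gamma$ is the tautological line bundle and $\beta_0$ is a complex bundle on $B_0$. Then $S(\beta)\to B$ is injective on $\fN_*$, and on $\Omega_*(-;w)$ for every $w$ pulled back from $B_0$.
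\end{lemma}

\begin{proof}
The space $S(\beta)$ is equivalent to the projective bundle $\pi:P(\beta_0)\to B_0$, whose tautological bundle corresponds to $\gamma^{\mp1}$. By the projective bundle theorem, a class $y$ is determined by the classes $\pi_*(e(\gamma)^i\cap y)$. These depend only on the image of $y$ in $B$.
\end{proof}

We need two ways of changing the subgroups of a datum.

\vspace{3mm}
\noindent{\bf Making a circle act freely.} Let $\fd$ be admissible, and let $C'\supset C$ be a subgroup with $C'/C$ a circle. Write $\fd'$ for the datum obtained by replacing $C$ with $C'$, and use primes for the corresponding spaces and groups. Call $\nu_i$ {\em twisted} if $\sigma_i$ is non-trivial on $N\cap C'^0$. Thus $\fd'$ is admissible exactly when no $\nu_i$ is twisted.

The group $(N\cap C'^0)/(N\cap C^0)$ embeds in the circle $C'^0/C^0$ and is finite, so it has at most one non-trivial real character. Hence the types of all twisted bundles agree on $N\cap C'^0$.

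If $H\cap C'=N$, then $\Gamma'/\Gamma$ is a circle. Forgetting from $C'$ to $C$ gives a map
$$\tr:\Phi^H(Y')\to\Phi^H(Y),$$
and likewise for $\ov\Phi^H$. It is the transfer in the Gysin sequence of the circle bundle $B\Gamma\to B\Gamma'$. If $\fd'$ is admissible, then $B\Gamma'=B\Gamma\times\CP^\infty$ by \eqref{esplit}, and so
\begin{equation}\label{etr}
\tr=0\text{ on }\Phi^H(\fd')\quad\text{when $\fd'$ is admissible}.
\end{equation}

\vspace{3mm}
\noindent{\bf Passing to a double cover.} Suppose that the cycles of a theory with subgroups $N\subseteq C$ come with a real line bundle $\ell$, whose type $\sigma$ is non-trivial on $N\cap C^0$. Put $N_0=\ker\sigma$. Then $C/N_0$ is connected and acts freely on the double cover $S(\ell)\to F$. Pull all the structure back to $S(\ell)$. We obtain a cycle for the subgroups $N_0\subseteq C$, in which the types are restricted to $N_0$ and $\ell$ has become trivial.

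This construction is invertible. One divides by $N$, after multiplying its action on each bundle by the inverse of the original type. The orientation descends because $\prod\sigma_i^{k_i}=1$.

The construction also identifies the invariants $\phi^H$ of the two theories. The part of $F^H$ on which $\ell$ has type $\rho$ is covered by the fixed set of $H_0=\ker\rho$. We have $H_0\cap C=N_0$ and $H=H_0N$, and the two groups $\Gamma$ agree.

\vspace{3mm}
The following calculation is the basis of the reduction of rank. Let $\fd$ be admissible, and let $\nu$ be one of its twisted bundles, of rank $k\geq1$ and type $\sigma$. Over $X(\fd)$, consider the complex projective bundle and its real locus,
$$Z=P(\nu\otimes\C)\supseteq R=P(\nu).$$
The non-real lines retract onto the isotropic ones, and these correspond to splittings $\nu=L\oplus\nu_0$ with $L$ a complex line. Hence $Z\smallsetminus R\simeq X(\fe)$, where $\fe$ is obtained from $\fd$ by replacing $\nu$ with a complex line $L$ and a real bundle $\nu_0$ of rank $k-2$, both of type $\sigma$. A link $\lambda\otimes(\nu\otimes\C)$ becomes the sum of the links $\lambda\otimes L$, $\lambda\otimes\ov L$ and $\lambda\otimes(\nu_0\otimes\C)$. So $\fe$ is an admissible datum. If $k=1$, then $Z=R$, and all groups attached to $\fe$ are understood to be zero.

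\begin{lemma}\label{lreal}
Write $Q$ for the pair $(Z,Z\smallsetminus R)$, and let $H\cap C'=N$.
\begin{enumerate}
\item[(a)] The theory $\Omega(Q')$, with its invariants $\phi^H$, is that of an admissible datum with subgroups $\ker\sigma\subseteq C'$, except that one of the real bundles, of trivial type, is added to $E$.
\item[(b)] The map $\tr:\ov\Phi^H(Q')\to\ov\Phi^H(Q)$ is injective.
\item[(c)] The image of $\Phi^H(Z')\to\Phi^H(Q')$ consists of torsion classes.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Over $R$ we have $\nu=\ell\oplus\kappa$, with $\ell$ the tautological real line. The normal bundle of $R$ in $Z$ is $\ell\otimes\kappa$. By excision, $\Omega(Q')$ is the theory of $R'$ with $\ell\otimes\kappa$ added to $E$. Pass to the double cover $S(\ell)$. Then $\kappa$ acquires trivial type, $\ell\otimes\kappa$ becomes $\kappa$, and links remain sums of links. Every real type is trivial on $\ker\sigma\cap C'^0$, because the twisted types agree with $\sigma$ on $N\cap C'^0$.

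(b) By the Thom isomorphism, it suffices to consider the circle bundle $B\Gamma\to B\Gamma'$ over a component of $R^H$. Let $\rho$ be the type of $\ell$ on this component. The circle bundle is associated with a character $t$ of $HC'$ with kernel $HC$.

Extend $\rho$ to a real character of $HC$, and then to a character $\chi$ of $HC'$. Then $\chi^2=t^m$ for some $m$. If $m$ were even, $\chi t^{-m/2}$ would be a real character of $HC'$ extending $\sigma$, which is impossible since $\nu$ is twisted. So $m$ is odd. Now $\chi\otimes\ell$ defines a character of $\Gamma'$ whose square is $t^m$, so $c_1(t)$ is zero mod $2$. Therefore $B\Gamma\to B\Gamma'$ is surjective on mod $2$ homology, hence on $\fN_*$. The Gysin sequence shows that $\tr$ is injective.

(c) It suffices to prove that $\Phi^H(\fe')\to\Phi^H(Z')$ is rationally surjective. The fixed set $Z^H$ is the disjoint union of the projective bundles of the $H$-eigenspaces of $\nu\otimes\C$. Those belonging to non-real characters do not meet $R$. Consider then $P(\nu_\rho\otimes\C)$, where $\nu_\rho$ is a real piece of rank $r\geq1$.

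The group $\Gamma'$ is the quotient of $D\times U$ by a finite central subgroup, for a torus $D\subseteq HC'$ which acts trivially on the fiber of this bundle. Rationally we may therefore replace $B\Gamma'$ by $BD\times BU$. By the K\"unneth theorem, we must show that
$$H^*(P(\nu_\rho\otimes\C);\Q^{\det})\to H^*(BSO(2)\times BO(r-2);\Q^{\det})$$
is injective, where the projective bundle is now taken over $BO(r)$.

For odd $r$ the source is zero, since $H^*(BO(r);\Q^{\det})=0$. For $r=2s$ we have $H^*(BO(r);\Q^{\det})=e\cdot\Q[p_1,\dots,p_s]$, with $e$ the twisted Euler class. Let $c$ be the first Chern class of the tautological line. The projective bundle relation eliminates $p_s$, so the source is $e\cdot\Q[p_1,\dots,p_{s-1},c]$. Let $e^0$ and $p_i^0$ be the classes of $BO(r-2)$. The map is given by $e\mapsto\pm ce^0$ and $p_i\mapsto p^0_i+c^2p^0_{i-1}$, and it is injective.
\end{proof}

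\section{An example: $G=\Z/2^k$}\label{sex}

Before proving Theorem \ref{tmain}, we show that the higher torsion in the strata can survive when the group is not connected. Oriented $\Z/4$-actions without stationary points were studied by Hara \cite{hara}. The example is included to mark the limits of the main theorem, and it is not used later.

\begin{proposition}\label{pex}
If $G$ is a compact abelian Lie group and $\pi_0G$ has an element of order four, then $\Omega^G_{28}$ has an element of order four.
\end{proposition}

\begin{proof}
The group $G$ has a direct factor $\Z/2^k$ with $k\geq2$, whose cobordism ring is a retract of $\Omega^G_*$. So let $G=\Z/2^k$, and put $\ov G=G/(\Z/2)$. Write $\Omega[0]$ for the cobordism of free actions, $\Omega[1]$ for that of actions with isotropy groups in $\Z/2$, and $\Omega[1,0]$ for the relative group. We construct an invariant in $\Z/4$, and then a torsion class on which it is odd.

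We have $\pi_1PSO(6)=\Z/4$, and a reflection acts on this group by $-1$. The reflection also gives a section of $BPO(6)\to B\Z/2$. Hence there is a class $u\in H^2(BPO(6);\Z/4^{\det})$ which restricts to a generator on $BPSO(6)$ and to zero on the section. Its reduction mod $2$ is the obstruction to lifting to $O(6)$, since the two classes agree on the fiber and on the section.

Let $M$ represent a class of $\Omega[1]$, and let $F$ be the part of $M^{\Z/2}$ of codimension $6$. The normal bundle defines a $PO(6)$-bundle over $F/\ov G$, whose determinant is the orientation character of $F/\ov G$. Put
$$\theta(M)=\langle u\,\mathcal L,[F/\ov G]\rangle\in\Z/4,$$
where $\mathcal L$ is the total Hirzebruch class of $F/\ov G$, whose coefficients have odd denominators. This number depends only on the image of $M$ in $\Omega[1,0]$.

We claim that $\theta(M)=0$ if $M=\partial W$ for an arbitrary oriented $G$-manifold $W$. Let $g\in G$ have order four. In the codimension $6$ part of $W^{\Z/2}$, take an invariant tubular neighborhood $A$ of the fixed set of $g$. The group $\ov G$ acts freely outside $A$, so $\theta(M)$ may be computed on $\partial A/\ov G$. Over the fixed set of $g$, and hence over $A$, the action of $g$ gives the normal bundle an invariant complex structure.

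The structure group thus reduces to $U(3)/\{\pm1\}$. This group is connected with fundamental group $\Z$, so on its classifying space $u$ is the reduction of an integral class $\widetilde u$. Now
$$|\ov G|\cdot\langle\widetilde u\,\mathcal L,[\partial A/\ov G]\rangle=\langle\widetilde u\,\mathcal L,[\partial A]\rangle=0$$
in $\Z_{(2)}$, because $\partial A$ bounds $A$. This proves the claim.

Next, let $\Z/4$ act on the Hopf bundle $\gamma$ over $\CP^1$ by the quaternion $j$, and on $\C^2$ by $i$. The action preserves the orientation of the total space of $\gamma\oplus\C^2$, and it is antipodal on $\CP^1$. Put
$$x_0=[G\times_{\Z/4}D(\gamma\oplus\C^2)]\in\Omega_8[1,0].$$
Here $F/\ov G=\R P^2$. The obstruction to lifting to $O(6)$ is pulled back from the class of the extension $\Z/4\to\Z/2$, so it is non-zero on $\R P^2$. Hence $\theta(x_0)$ is odd. The class $x_0$ has finite order, since $H_i(BO(6);\Q^{\det})=0$ for $i\leq2$.

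Let $\zeta$ be a faithful character of $G$, and put $y=[P(\zeta\oplus\C^2)]-[\CP^2]\in\Omega^G_4$, with trivial action on the second term. By the projective bundle construction, $y$ acts on $\Omega[0]=\Omega_*(BG)$ as cap product with a power series in the Euler class $e(\zeta)$, without constant term. So $y^4$ annihilates $\partial x_0\in\Omega_7(BG)$, and $x_0y^4$ lifts to a class $x_1\in\Omega_{24}[1]$.

A multiple of $x_1$ comes from $\Omega[0]$, on which $y$ is rationally zero. Therefore $x_1y$ has finite order. The only term of $x_0y^5$ of codimension $6$ is $x_0\cdot(-[\CP^2])^5$, so $\theta(x_1y)=-\theta(x_0)$ is odd. By the claim, the order of $x_1y$ in $\Omega^G_{28}$ is divisible by four.
\end{proof}

\section{Proof of the main theorem}\label{sproof}

Theorem \ref{tmain} is the case $N=C=1$, with no bundles, of the following statement.

\begin{theorem}\label{tgen}
Every admissible datum is detected.
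\end{theorem}

We use induction on the depth. In depth $0$ we have $C=T$, and the only subgroup to consider is $H=N$. Cycles are then the same as relative cycles over $B\Gamma$, so $\phi^N$ is an isomorphism.

For the rest of the paper, let $n\geq1$ and {\em assume that all admissible data of depth less than $n$ are detected}. We first draw two consequences of this assumption.

\begin{lemma}\label{lonto}
Let $\fa$ be admissible of depth less than $n$, with subgroups $N\subseteq C$, and let $L$ be one of its complex line bundles. Then $a:\Omega(\fa)\to\Omega(\fa+\beta)$ is surjective for the following links $\beta$:
\begin{enumerate}
\item[(a)] $\beta=\lambda\otimes\xi$, where $\lambda$ is $L$ or $\ov L$, and $\xi$ is $\eta$ or $\ov\eta$ for a complex bundle $\eta$ of $\fa$ other than $L$;
\item[(b)] $\beta=L\otimes L$ or $\ov L\otimes\ov L$, where the type of $L$ is non-trivial on $N\cap C^0$.
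\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{egysin}, we must show that $\Omega(S(\beta))\to\Omega(\fa)$ is injective. It suffices to show that $\Omega(S(\beta))$ is detected, and that the map is injective on every $\Phi^H$ and $\ov\Phi^H$.

In case (a), a unit vector of $\beta$ is a splitting $\xi=\ov\lambda\oplus\xi_0$. Substituting this splitting in the links shows that $S(\beta)$ classifies an admissible datum of the same depth. So it is detected. For the injectivity, apply Lemma \ref{lproj} to the factor $\CP^\infty$ of $B\Gamma$ which belongs to $L$.

In case (b), a unit vector of $\beta$ is a real structure $L=\ell\otimes\C$. Passing to the double cover $S(\ell)$ replaces $L$ by $\C$ in all links, and again gives an admissible datum of the same depth.

For the injectivity in case (b), we may assume that $\beta=L\otimes L$ and that $L$ has a real $H$-type $\psi$, since otherwise $\beta^H=0$. Let $\widetilde\psi$ be the extension to $HC$ used in \eqref{esplit}. Then $\beta^H=\gamma^2\otimes\widetilde\psi^2$, where $\widetilde\psi^2$ is a character of the torus $C/N$. This character is not a square, because $\psi$ has no real extension to $HC$. Changing $\widetilde\psi$ alters it by an arbitrary square, so we may take it to be a coordinate of $C/N$. Apply Lemma \ref{lproj} to the corresponding factor $\CP^\infty$ of $B(C/N)$.
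\end{proof}

\begin{lemma}\label{lthom}
Let $\fa$ be admissible of depth less than $n$, and let $\kappa$ be one of its real bundles, of trivial type. Then the theory obtained by adding $\kappa$ to $E$ is detected.
\end{lemma}

\begin{proof}
In the definition of $\Phi^H$, the Thom isomorphism for $\kappa^H$ now multiplies $w$ by $\det\kappa^H$. We use induction on the rank of $\kappa$, the case of rank $0$ being our assumption. Displaying the bundle added to $E$, the pair $(D(\kappa),S(\kappa))$ gives an exact sequence
$$\Omega(S(\kappa);\kappa)\to\Omega(\fa;\kappa)\to\Omega(\fa;\kappa\oplus\kappa).$$
The last term is detected, since $\kappa\oplus\kappa=\kappa\otimes\C$ is a link. Over $S(\kappa)$ we have $\kappa=\R\oplus\kappa_0$, so the first term is detected by induction.

It remains to see that the first map is injective on $\Phi^H$ and $\ov\Phi^H$. There it is induced by maps $BO(r-1)\times B_0\to BO(r)\times B_0$, where $r$ is the rank of $\kappa^H$ and the twist is pulled back from $B_0$. These maps are injective on mod $2$ homology and on twisted rational homology. By Lemma \ref{lwall}, they are injective on twisted oriented cobordism as well.
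\end{proof}

Now let $\fd$ be admissible of depth $n$, and choose $C'\supset C$ with $C'/C$ a circle. Define
$$K(\fd)=\{z\in\Omega(\fd')\mid \tr\ov\phi^H(z)=0\text{ for all $H$ with $H\cap C'=N$}\}.$$

Let $\fd_c$ be obtained from $\fd$ by replacing each twisted real bundle $\nu$ with a complex bundle $\eta$ of the same type and half the rank. In links, $\nu\otimes\C$ is replaced by $\eta\oplus\ov\eta$. Then $\fd_c'$ is admissible of depth $n-1$. Let $B(\fd)$ be the image of the forgetful map $\Omega(\fd_c')\to\Omega(\fd')$. If some twisted bundle has odd rank, put $B(\fd)=0$. By \eqref{etr}, we have $B(\fd)\subseteq K(\fd)$.

\begin{proposition}\label{pkey}
$K(\fd)=B(\fd)$.
\end{proposition}

\begin{proof}
We use induction on the sum of the ranks of the twisted bundles. If it is zero, then $B(\fd)=\Omega(\fd')$. Otherwise choose a twisted bundle $\nu$ of positive rank and type $\sigma$.

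Let $\fd_+$ be obtained from $\fd$ by adjoining a new complex line $L$ of type $\sigma$, and put
$$\beta=\ov L\otimes(\nu\otimes\C),\qquad\fd_1=\fd_++\beta.$$
Let $z\in K(\fd)$, and let $\chi$ be a character of $T$ extending $\sigma$. Giving a cycle $F$ the line bundle $L=F\times\chi$ defines a class $z_+\in K(\fd_+)$. Put $z_1=a(z_+)\in K(\fd_1)$. We claim that
\begin{equation}\label{eclaim}
z_1\in B(\fd_1)\quad\Longrightarrow\quad z\in B(\fd).
\end{equation}

Assume $z_1\in B(\fd_1)$. When $\nu$ has a complex structure $\eta$, the link $\beta$ is the sum of $\ov L\otimes\eta$ and $\ov L\otimes\ov\eta$. Two applications of Lemma \ref{lonto}(a) give $b\in B(\fd_+)$ with $a(z_+-b)=0$. (If some twisted bundle has odd rank, take $b=0$.)

A unit vector of $\beta$ is an isometric embedding of $L$ in $\nu\otimes\C$. So $S(\beta)$ is equivalent to the projective bundle $Z$ of Section \ref{scomp}, with $L$ as its tautological line. By \eqref{egysin}, the class $z_+-b$ is the image of some $v\in\Omega(Z')$. By Lemma \ref{lproj}, the map $\ov\Phi^H(Z)\to\ov\Phi^H(\fd_+)$ is injective. Since $z_+-b\in K(\fd_+)$, we obtain
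$$\tr\ov\phi^H(v)=0\quad\text{for all $H$ with $H\cap C'=N$}.$$

Consider the exact sequence
$$\Omega(\fe')\to\Omega(Z')\to\Omega(Q'),$$
and let $q$ be the image of $v$ in the last term. Then $\ov\phi^H(q)=0$ by Lemma \ref{lreal}(b), and $\phi^H(q)$ has finite order by Lemma \ref{lreal}(c). By Lemma \ref{lreal}(a) and \eqref{esplit}, Lemma \ref{lwall} applies to $\Phi^H(Q')$, and it gives $\phi^H(q)=0$. The theory $\Omega(Q')$ has depth $n-1$, so it is detected by Lemmas \ref{lreal}(a) and \ref{lthom}. Hence $q=0$, and $v$ is the image of some $z_0\in\Omega(\fe')$.

The map $\ov\Phi^H(\fe)\to\ov\Phi^H(\fd_+)$ is injective. Indeed, it takes distinct components to distinct components. On each of them it is the product of an identity map with one of the maps
$$BU(1)\times BO(r-2)\to BU(1)\times BO(r),$$
$$BU(1)\times BU(r-1)\to BU(1)\times BU(r),$$
which retain $L$ and add $L$ or $\ov L$ to the second bundle. These maps are surjective on mod $2$ cohomology, by the Whitney sum formula.

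It follows that $z_0\in K(\fe)$. The sum of the twisted ranks is smaller for $\fe$, so $z_0\in B(\fe)$. A complex structure on $\nu_0$ gives one on $\nu=L\oplus\nu_0$. Therefore $z_+-b$, and with it $z_+$, lies in $B(\fd_+)$. Forgetting $L$ proves \eqref{eclaim}.

To finish, represent $z$ by a cycle $F$. Since $F$ is compact, there are characters $\chi_1,\dots,\chi_p$ of $T$ extending $\sigma$, and equivariant bundle maps $s_i:F\times\chi_i\to\nu\otimes\C$ whose images together span $\nu\otimes\C$. Iterate the construction $z\mapsto z_1$, using $\chi_1,\dots,\chi_p$ in turn. This gives classes $z_i\in K(\fd_i)$, and the twisted ranks do not change.

The class $z_p$ is represented by $F$ with the zero sections of the $p$ new links. These sections are homotopic to the $s_i$, which have no common zero. A cycle whose section is nowhere zero represents zero, so $z_p=0$. Applying \eqref{eclaim} $p$ times, we get $z\in B(\fd)$.
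\end{proof}

Choose a circle subgroup $S\subseteq C'$ such that $NS/N$ is a complement of $C/N$ in the torus $C'/N$. Identify $S$ with the unit complex numbers, and put $d=|N\cap S|$.

\begin{proposition}\label{pbound}
Every $z\in K(\fd)$ is represented by a cycle which, regarded as a cycle for $\fd$, has a null-cobordism $W$ with the following properties. The isotropy group in $C'$ of every point of $W$ is $N$ or $NS$. At the points of the second kind, $S$ acts on the fibers of the $\nu_i\otimes\C$ and the $\eta_j$ with weights of absolute value at most $d/2$.
\end{proposition}

\begin{proof}
By Proposition \ref{pkey} we may replace $\fd$ by $\fd_c$. So assume that $\fd'$ is admissible. The group $N\cap S$ acts on each bundle $\xi$ of the datum by $s\mapsto s^{u}$, for a unique integer $u=u(\xi)$ with $-d/2<u\leq d/2$. For the real bundles, $u=0$. Put $u(\C)=0$ and $u(\ov\eta_j)=-u(\eta_j)$.

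Define the weight of a link $\lambda\otimes\xi$ to be $u(\lambda)+u(\xi)$. It is a multiple of $d$, because $N$ acts trivially on the link. So it is non-zero only if $u(\lambda)=u(\xi)=\pm d/2$. In that case the link has one of the two forms in Lemma \ref{lonto}, applied with the subgroups $N\subseteq C'$. By that lemma, $z$ is represented by a cycle $F$ whose section has zero component in every link of non-zero weight.

Let $D^2$ be the unit disk, and put
$$W=(F\times D^2)/S,\qquad s(x,v)=(sx,s^{-d}v).$$
Extend each bundle $\xi$ of the datum over $W$ by
$$\xi_W=(\xi\times D^2)/S,\qquad s(e,v)=(s^{-u(\xi)}\,(se),s^{-d}v),$$
where $s^{-u(\xi)}$ acts by scalar multiplication. In both cases $N\cap S$ acts trivially and $S/(N\cap S)$ acts freely. Let $T$ act through the first factor.

Then $W$ is a disk bundle over $F/S$ whose circle bundle is $F$, and $\xi_W$ restricts to $\xi$ on $F$. The isotropy group in $C'$ is $NS$ on the zero section and $N$ elsewhere. Over the zero section, $S$ acts on $\xi_W$ with weight $u(\xi)$.

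The orientation extends over $W$, because $TF\oplus\bigoplus\nu_i$ is, up to a trivial line, pulled back from $F/S$. In a link of weight zero the scalar factors cancel, so the given invariant section extends over $W$, constantly in $v$. In the other links we take the zero section. The resulting section is nowhere zero over $\partial F/S$. Thus $W$ is the required null-cobordism.
\end{proof}

\noindent{\bf Proof of Theorem \ref{tgen}:}
Let $\fd$ and $C'$ be as above. Let $x\in\Omega(\fd)$ satisfy $\phi^H(x)=0$ whenever $HC=T$, and $\ov\phi^H(x)=0$ for all $H$.

The isotropy group in $C'$ of a point of a cycle is a subgroup $J$ with $J\cap C=N$. So $J/N$ embeds in the circle $C'/C$. For $m\geq0$, let $\mf_m$ be the family defined by the condition $|J/N|\leq m$. Thus $\mf_0$ is empty. Let $\mf_\infty$ be the union of the $\mf_m$.

For such a subgroup $J$, the fixed set $F^J$ of a cycle is a disjoint union of cycles for data $\fd^J$, indexed by the ranks of the pieces. The subgroups of $\fd^J$ are $J\subseteq JC$. Its bundles are the pieces of the $\nu_i$, of the $\eta_j$ and of the normal bundle $\mu$ of $F^J$, and its links are the $J$-fixed parts of the links of $\fd$. The data $\fd^J$ are admissible, because
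$$J\cap(JC)^0=J^0\,(N\cap C^0),$$
and the type of a real piece is trivial on both factors. For $H\supseteq J$, the invariants $\phi^H$ of $F^J$ are just those of $F$.

The usual tubular neighborhood argument \cite{st} identifies the relative groups:
$$\Omega[\mathrm{All},\mf_\infty]\cong\bigoplus_{J/N\cong S^1}\Omega(\fd^J),\qquad
\Omega[\mf_m,\mf_{m-1}]\cong\bigoplus_{|J/N|=m}\Omega((\fd^J)').$$
The sums also run over the ranks of the pieces. The inverse maps send a cycle to the disk bundle $D(\mu)$, with the bundles and the section pulled back from the base.

In the first sum $JC=C'$, so the data $\fd^J$ have depth $n-1$ and are detected. Moreover $HC'=HC$ for $H\supseteq J$. Hence $x$ maps to zero in $\Omega[\mathrm{All},\mf_\infty]$. By compactness, $x$ comes from $\Omega[\mf_m]$ for some finite $m$. If $m\geq1$, we will show that $x$ also comes from $\Omega[\mf_{m-1}]$. This will prove that $x=0$.

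Choose a lift of $x$ to $\Omega[\mf_m]$, and let $z\in\Omega((\fd^J)')$ be one of the components of its image in $\Omega[\mf_m,\mf_{m-1}]$. The datum $\fd^J$ is admissible of depth $n$. If $H\cap C'=J$, then $\tr\ov\phi^H(z)$ is a component of $\ov\phi^H(x)$, and so it vanishes. Thus $z\in K(\fd^J)$. Apply Proposition \ref{pbound} to $\fd^J$. We obtain a circle $S$ and a null-cobordism $W$, over which $\mu$ extends with $S$-weights of absolute value at most $|J\cap S|/2$.

We claim that the sphere bundle $S(\mu)$ over $W$ has isotropy groups in $\mf_{m-1}$. Over a point of $W$ with isotropy group $J$ this is clear, since $\mu$ has no non-zero $J$-fixed vectors. Consider a point with isotropy group $JS$. We have $JS\cap C=N$ and $JSC=C'$. So $JS/N\cong C'/C$ is a circle, in which $J/N$ is the subgroup of order $m$. The map $S\to JS/N$ is a covering of degree $|N\cap S|=|J\cap S|/m$.

The weights of the circle $JS/N$ on the fiber of $\mu$ therefore have absolute value at most $m/2$. They are non-zero, because $J$ fixes no non-zero vector. So the stabilizer in $JS/N$ of a unit vector has order less than $m$, which proves the claim.

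The group $N$ acts trivially on $D(\mu)$, and $C/N\cong JC/J$ acts freely on it. By the claim, the disk bundle $D(\mu)$ over $W$ is a null-cobordism of the image of $z$ in $\Omega[\mathrm{All},\mf_{m-1}]$. This holds for every component $z$, so $x$ maps to zero in that group. Hence $x$ comes from $\Omega[\mf_{m-1}]$, as required.
\qed

\end{document}
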